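\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Hybrid level aspect subconvexity]{A short proof of subconvexity for $GL(3)\times GL(2)$ $L$-functions in the hybrid level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Munshi and Singh used the delta method to bound $L(1/2,F\times f)$ for cusp forms $F$ on $GL(3)$ and $f$ on $GL(2)$ of distinct prime levels $P_1$ and $P_2$. We give a short proof of their theorem from the Rankin--Selberg period, Cauchy's inequality and the divisor bound. It yields the stronger estimate $L(1/2,F\times f)\ll (P_1+P_2)^{1+\varepsilon}$.
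\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the central value of a $GL(3)\times GL(2)$ Rankin--Selberg $L$-function when the levels of both forms grow. Kumar, Munshi and Singh \cite{KMS} broke the convexity barrier in this setting. Their proof combines the delta symbol, two Voronoi formulae, stationary phase, Cauchy's inequality and Poisson summation, and it ends with a delicate count of solutions to a pair of congruences. We apply Cauchy's inequality directly to the period integral instead. The counting problem that results is settled by the divisor bound.

\begin{theorem}\label{main}
Let $P_1\neq P_2$ be primes. Suppose that $F$ is a Hecke--Maass cuspidal newform for $\Gamma_0(P_1)\subset SL(3,\Z)$ and that $f$ is a holomorphic or Maass cuspidal newform for $\Gamma_0(P_2)\subset SL(2,\Z)$, both with trivial nebentypus, so that $F\times f$ has conductor $\cQ=P_1^2P_2^3$. Then
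\begin{equation}\label{strong}
L(1/2,F\times f)\ll \cQ^{\varepsilon}\min\{P_1+P_2,\ \cQ^{1/4}\}.
\end{equation}
In particular,
\begin{equation}\label{kms}
L(1/2,F\times f)\ll \cQ^{1/4+\varepsilon}\left(\frac{P_1^{1/4}}{P_2^{3/8}}+\frac{P_2^{1/8}}{P_1^{1/4}}\right).
\end{equation}
\end{theorem}

Throughout, implied constants depend only on $\varepsilon$ and on an upper bound for the archimedean parameters of $F$ and $f$. The value of $\varepsilon$ may change from line to line.

The estimate \eqref{kms} is the main theorem of \cite{KMS}. Its right side is essentially the geometric mean of the two quantities in \eqref{strong}. Both bounds are subconvex when
$$P_2^{1/2+\delta}<P_1<P_2^{3/2-\delta}$$
for a fixed $\delta>0$, and there \eqref{strong} doubles the saving in the exponent. For $P_1\asymp P_2$ the exponent $1/4-1/40$ becomes $1/4-1/20$. As far as we know, \eqref{strong} is new.

Hybrid bounds of this kind are known in lower rank. Holowinsky and Munshi \cite{HM} treated $GL(2)\times GL(2)$. Khan \cite{Khan} bounded a second moment of $GL(2)\times GL(1)$ $L$-functions by the sum of the two levels, and \eqref{strong} is analogous to the resulting individual bound. For $GL(3)\times GL(2)$, later work includes a hybrid bound in the level and $t$ aspects \cite{HKS} and a second moment over $GL(2)$ forms with $F$ fixed \cite{KMP}.

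The general strategy we follow is not ours. Bounding a period by thickening its domain and counting returns goes back to Iwaniec and Sarnak \cite{IS} and to Bernstein and Reznikov \cite{BR}, and Venkatesh \cite{V} used periods for level aspect subconvexity. In higher rank the strategy has been developed, as an amplified relative trace formula, by Marshall \cite{Mar}, Nelson \cite{N}, Hu and Nelson \cite{HN} and Yang \cite{Y}; see also Jana and Nunes \cite{JN}. We take from \cite{N} the use of a test vector with compact support in the Kirillov model. Translating a newform by a unipotent matrix to match the level of the second form is also a known device; see \cite{BKL}. Our contribution is to run this argument with both levels varying, through the count in Section~\ref{sec-count}. No amplifier or spectral expansion is needed.

\section{The Set-up}

We abbreviate $p=P_2$ and $e(x)=e^{2\pi ix}$. Let $\lambda_F(n,r)$ and $\lambda_f(n)$ be the Fourier coefficients, normalized by $\lambda_F(1,1)=\lambda_f(1)=1$. For $\mathrm{Re}(s)>1$,
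$$L(s,F\times f)=\sum_{\substack{n,r\ge1\\ p\nmid r}}\frac{\lambda_F(n,r)\lambda_f(n)}{(nr^2)^s};$$
for the Euler factor at $P_1$ see \cite{JPSS}. (In \cite{KMS} the condition $p\nmid r$ is omitted. This affects only the Euler factor at $p$, and multiplies the central value by $O(1)$.)

We use the standard Rankin--Selberg estimates
\begin{equation}\label{RS}
\sum_{n\le X}|\lambda_f(n)|^2\ll X(pX)^\varepsilon,\qquad \sum_{nr^2\le X}|\lambda_F(n,r)|^2\ll X(P_1X)^\varepsilon
\end{equation}
and
\begin{equation}\label{res}
R_F:=\mathop{\mathrm{res}}_{s=1}\sum_{n,r\ge1}\frac{|\lambda_F(n,r)|^2}{(nr^2)^s}\ll P_1^\varepsilon.
\end{equation}
They hold unconditionally by \cite[Theorem 2]{Li}; see also \cite[Section 2]{BBM}.

\subsection{Approximate functional equation}
For a smooth function $V$ supported in $[1,2]$ with $V^{(j)}\ll_j1$, put
$$S(N)=\sum_{\substack{n,r\ge1\\ p\nmid r}}\frac{\lambda_F(n,r)\lambda_f(n)}{(nr^2)^{1/2}}\,V\left(\frac{nr^2}{N}\right).$$
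Cauchy's inequality and \eqref{RS} give the trivial bound
\begin{equation}\label{trivial}
S(N)\ll N^{1/2}(\cQ N)^\varepsilon.
\end{equation}

\begin{lemma}\label{AFE}
We have $L(1/2,F\times f)\ll \cQ^\varepsilon(1+\sup|S(N)|)$, where the supremum is over $1/2\le N\le \cQ^{1/2+\varepsilon}$ and over $V$ as above.
\end{lemma}

\begin{proof}
Insert a smooth dyadic partition of unity in the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK}. The pieces of the dual sum are complex conjugates of sums $S(N)$. The range $N>\cQ^{1/2+\varepsilon}$ is negligible by \eqref{trivial} and the decay of the weight.
\end{proof}

\subsection{Whittaker functions}
Let $G=GL(3,\R)/\R^\times\cong SL(3,\R)$. Let $\Gamma\subset SL(3,\Z)$ be the group of matrices with last row congruent to $(0,0,*)$ modulo $P_1$. From now on $\Gamma_0(p)$ and $\Gamma_1(p)$ denote the usual subgroups of $SL(2,\Z)$, and $U$ is the upper triangular unipotent subgroup of $GL(2)$.

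Let $\cW$ be the smooth Whittaker model of the archimedean component of the representation generated by $F$. Its elements are functions on $G$ with $W(\nu u)=e(\nu_{12}+\nu_{23})W(u)$ for upper triangular unipotent $\nu$. For $h\in GL(2,\R)$ write $W^\flat(h)=W(\mathrm{diag}(h,1))$. We quote three general facts.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(i)] For $W\in\cW$, the series
$$F_W(u)=\sum_{\gamma\in U(\Z)\backslash SL(2,\Z)}\ \sum_{r\ge1}\sum_{n\ne0}\frac{\lambda_F(|n|,r)}{|n|r}\,W\big(\mathrm{diag}(nr,r,1)\,\mathrm{diag}(\gamma,1)\,u\big)$$
is a smooth cusp form on $\Gamma\backslash G$. The map $W\mapsto F_W$ commutes with right translation and differentiation.
\item[(ii)] There is an absolute constant $c_0$ such that
$$\int_{\Gamma\backslash G}|F_W(u)|^2\dd u=c_0\,[SL(3,\Z):\Gamma]\,R_F\int_{U(\R)\backslash GL(2,\R)}|W^\flat(h)|^2\dd h.$$
\item[(iii)] Let $\phi$ be a smooth function on $GL(2,\R)$, compactly supported modulo $U(\R)$, with $\phi(\nu h)=e(\nu_{12})\phi(h)$ for $\nu\in U(\R)$. Then $\phi=W^\flat$ for some $W\in\cW$.
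\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Fourier expansion \cite[Lecture 4]{Cog} of the vector that agrees with $F$ at the finite places and with $W$ at infinity. Part (ii) is the residue at $s=1$ of the Rankin--Selberg integral of $|F_W|^2$; see \cite[Section 4]{JS} and compare \cite[Section 2]{BBM}. Part (iii) is \cite[Proposition 5]{J}.
\end{proof}

\subsection{Ideas behind the proof}
This subsection is only a guide. Take $N=\cQ^{1/2}$ and ignore the cusps. Both forms have size about one on average. The sum $pS(N)$ is the integral of their product over $Y=\Gamma_1(p)\backslash SL(2,\R)$. This space has volume about $p^2$ and is immersed in $\Gamma\backslash G$, which has volume about $P_1^2$. If the unit ball around a point of $Y$ meets $m$ sheets of $Y$ on average, Cauchy's inequality gives $|S(N)|^2\ll P_1^2m$.

Each sheet gives an integral solution of
$$c_1b_1+c_2b_2+tt'=p^2.$$
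Over a given point of $\Gamma_0(p)\backslash SL(2,\R)$ there are about $N/P_1^2$ choices for $c$ and $p^3/N$ choices for $b$. The divisor bound then essentially fixes $t$ and $t'$. There are $p-1$ points of $Y$ over the given point, and a typical solution occurs for at most one of them. Counting also the sheet through the point itself, we expect $m\ll 1+p^2/P_1^2$, and so $|S(N)|^2\ll P_1^2+p^2$.

\section{Period formula}

In this section we express $S(N)$ exactly as a period.

\subsection{Test vector}
Write the elements of $H=SL(2,\R)$ as
$$g=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad \mathrm{d}g=\frac{\mathrm{d}x\dd y}{y^2}\frac{\mathrm{d}\theta}{2\pi},$$
and put $z=x+iy$. We view $f$ as the function on $Y_0=\Gamma_0(p)\backslash H$ given by
\begin{equation}\label{fourier}
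f(g)=e^{ik\theta}\sum_{n\ne0}\frac{\lambda_f(n)}{|n|^{1/2}}\,w(|n|y)e(nx).
\end{equation}
If $f$ is holomorphic of weight $k$, then $w(y)=y^{k/2}e^{-2\pi y}$ and $\lambda_f(n)=0$ for $n<0$. If $f$ is a Maass form, then $k=0$, $w(y)=y^{1/2}K_{it_f}(2\pi y)$ and $\lambda_f(-n)=\pm\lambda_f(n)$. In both cases $w$ and $\lambda_f$ are real, $w(y)\ll e^{-y}$, and $|f(g)|$ depends only on $z$.

Fix a nonzero smooth function $\eta_0\ge0$ supported in $[1,2]$. Let $\eta$ be the multiple of $\eta_0w$ for which
\begin{equation}\label{eta}
\int_0^\infty\eta(y)w(y)\frac{\mathrm{d}y}{y^2}=1.
\end{equation}
Since $w$ is a nonzero analytic function which varies continuously with $t_f$, we have $\eta^{(j)}\ll_j1$. By Lemma~\ref{facts}(iii) we may fix $W\in\cW$ such that $W^\flat$ vanishes on matrices of negative determinant and
\begin{equation}\label{vector}
W^\flat(t^{1/2}g)=V(t)\eta(y)e(x)e^{ik\theta}\qquad(t>0,\ g\in H).
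\end{equation}

\subsection{Unfolding}
For $1\le a\le p-1$ and $g\in H$ define
$$\iota_a(g)=\begin{pmatrix}N^{-1/2}g&v_a\\0&1\end{pmatrix}\in GL(3,\R),\qquad v_a=\begin{pmatrix}a/p\\0\end{pmatrix},$$
and write $\iota=\iota_1$. If $\sigma\in\Gamma_0(p)$ and $a\sigma_{11}\equiv1\bmod p$, then
\begin{equation}\label{equiv}
\iota(\sigma g)=\begin{pmatrix}\sigma&v_1-\sigma v_a\\0&1\end{pmatrix}\iota_a(g),
\end{equation}
and the first matrix on the right lies in $\Gamma$. Put $Y=\Gamma_1(p)\backslash H$. Summing over $\sigma\in\Gamma_1(p)\backslash\Gamma_0(p)$, we obtain
\begin{equation}\label{fibre}
\int_Y\Phi(\iota(g))\varphi(g)\dd g=\int_{Y_0}\sum_{a=1}^{p-1}\Phi(\iota_a(g))\varphi(g)\dd g
\end{equation}
for functions $\Phi$ on $\Gamma\backslash GL(3,\R)$ and $\varphi$ on $Y_0$ that are both bounded or both nonnegative.

\begin{lemma}\label{period}
We have
$$pS(N)=\int_YF_W(\iota(g))\overline{f(g)}\dd g.$$
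\end{lemma}

\begin{proof}
By Lemma~\ref{facts}(i) and \eqref{vector},
$$F_W(\iota_a(g))=\sum_{r\ge1}\ \sum_{\gamma\in U(\Z)\backslash SL(2,\Z)}e\left(\frac{ar\gamma_{21}}{p}\right)\Phi_r(\gamma g),$$
where
$$\Phi_r(g)=e^{ik\theta}\sum_{n\ge1}\frac{\lambda_F(n,r)}{nr}V\left(\frac{nr^2}{N}\right)\eta(ny)e(nx).$$
Only finitely many $n$ and $r$ occur, and $\Phi_r$ has compact support on $U(\Z)\backslash H$.

The sum of $e(ar\gamma_{21}/p)$ over $1\le a\le p-1$ equals $p-1$ if $p\mid r$, and $p\mathbf{1}_{p\mid\gamma_{21}}-1$ otherwise. The constants $p-1$ and $-1$ produce left $SL(2,\Z)$-invariant functions of $g$. These are orthogonal to $f$, because the trace of a newform to level one is zero. What remains is a sum over $\gamma\in U(\Z)\backslash\Gamma_0(p)$. By \eqref{fibre} and \eqref{fourier}, the integral in the lemma therefore unfolds to
$$p\sum_{p\nmid r}\int_{U(\Z)\backslash H}\Phi_r(g)\overline{f(g)}\dd g=p\sum_{\substack{n,r\ge1\\p\nmid r}}\frac{\lambda_F(n,r)\lambda_f(n)}{n^{3/2}r}V\left(\frac{nr^2}{N}\right)\int_0^\infty\eta(ny)w(ny)\frac{\mathrm{d}y}{y^2}.$$
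The last integral equals $n$ by \eqref{eta}.
\end{proof}

\section{Sobolev and Cauchy}

We now remove $F$ from the period, keeping only its $L^2$-norm.

\subsection{Sobolev inequality}
Fix a compact neighbourhood $\cB$ of the identity in $G$.

\begin{lemma}\label{sobolev}
There is a function $\Psi\ge0$ on $\Gamma\backslash G$ such that
$$|F_W(u)|\ll\int_{\cB}\Psi(u\beta)\dd\beta\quad(u\in G),\qquad\int_{\Gamma\backslash G}\Psi(u)^2\dd u\ll P_1^{2+\varepsilon}.$$
\end{lemma}

\begin{proof}
Let the elementary matrices $E_{jl}$ act by right differentiation. Take $\Psi=\sum_D|F_{DW}|$, where $D$ runs over the monomials of degree at most $9$ in the $E_{jl}$. The first bound is Sobolev's inequality for $\beta\mapsto F_W(u\beta)$ on the eight-dimensional set $\cB$. Since $[SL(3,\Z):\Gamma]=P_1^2+P_1+1$, the second follows from Lemma~\ref{facts}(ii) and \eqref{res}, provided that each $(DW)^\flat$ has norm $O(1)$.

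This last assertion does not involve the levels. To see that it is uniform in $V$ and in the archimedean parameters, we use an idea from \cite{J}. The Casimir elements $C_2=\sum E_{jl}E_{lj}$ and $C_3=\sum E_{jl}E_{lm}E_{mj}$ act on $\cW$ by bounded scalars. We claim that each $E_{jl}$ acts on the restrictions $Z^\flat$, $Z\in\cW$, by a differential operator on $GL(2,\R)$ whose coefficients are smooth and depend polynomially on these scalars. In view of \eqref{vector}, the claim suffices.

For $h\in GL(2,\R)$ we have $(EZ)(h)=((\mathrm{Ad}(h)E)Z_h)(1)$, where $Z_h$ is the right translate of $Z$ by $h$. So it is enough to express each $(E_{jl}Z)(1)$ through derivatives of $Z^\flat$ at $1$. Let $\mathcal A$ be the algebra generated by $1$ and the $E_{jl}$ other than $E_{31}$ and $E_{32}$. On $\cW$ we have $E_{33}=-E_{11}-E_{22}$ and
$$(E_{13}Z)(1)=0,\qquad(E_{12}Z)(1)=(E_{23}Z)(1)=2\pi iZ(1).$$
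Moving $E_{13}$ and $E_{23}$ to the left, we get such an expression for $(DZ)(1)$ whenever $D\in\mathcal A$. Now put
$$A_1=\sum_{j\le2}E_{j3}E_{3j},\qquad A_2=\sum_{j,l\le2}E_{l3}E_{jl}E_{3j}.$$
By the commutation relations, $C_2-2A_1$ and $C_3-3A_2-(3E_{33}+9)A_1$ lie in $\mathcal A$. Hence $A_1$ and $A_2$ act on $\cW$ as elements of $\mathcal A$ that depend polynomially on the two scalars. Finally,
\begin{align*}
(A_1Z)(1)&=2\pi i\,(E_{32}Z)(1),\\
(A_2Z)(1)&=(2\pi i)^2(E_{31}Z)(1)+2\pi i\,\big(E_{32}(E_{22}-1)Z\big)(1).
\end{align*}
The first identity proves the claim for $E_{32}$, and the second then proves it for $E_{31}$.
\end{proof}

\subsection{Cauchy inequality}
Let $C$ be a large absolute constant. For $u\in GL(3,\R)$, let $\cN(u)$ be the number of pairs consisting of a row $\xi\in\Z^3$ and a column $\zeta\in\Z^3$ with
\begin{equation}\label{defN}
\xi\zeta=p,\qquad \xi_1\equiv\xi_2\equiv0\bmod P_1,\qquad\|\xi u\|\le C,\qquad\|u^{-1}\zeta\|\le Cp.
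\end{equation}
The substitution $(\xi,\zeta)\mapsto(\xi\gamma,\gamma^{-1}\zeta)$ shows that $\cN(\gamma u)=\cN(u)$ for $\gamma\in\Gamma$.

\begin{lemma}\label{cauchy}
We have
$$|S(N)|^2\ll\frac{P_1^{2+\varepsilon}}{p^2}\int_{Y_0}|f(g)|^2\sum_{a=1}^{p-1}\cN(\iota_a(g))\dd g.$$
\end{lemma}

\begin{proof}
Lemmas~\ref{period} and~\ref{sobolev} give
$$p|S(N)|\ll\int_{\Gamma\backslash G}\Psi(u)\int_Y|f(g)|\sum_{\gamma\in\Gamma}\mathbf{1}_{\cB}\big(\iota(g)^{-1}\gamma u\big)\dd g\dd u.$$
Apply Cauchy's inequality in $u$, open the square and unfold. This yields
$$p^2|S(N)|^2\ll P_1^{2+\varepsilon}\int_Y\int_Y|f(g)f(g')|K(g,g')\dd g'\dd g,$$
where
$$K(g,g')=\sum_{\gamma\in\Gamma}\mathrm{vol}\big(\iota(g')\cB\cap\gamma\iota(g)\cB\big).$$
The kernel $K$ is symmetric, so we may replace $|f(g)f(g')|$ by $|f(g)|^2$. By \eqref{fibre}, it remains to prove
\begin{equation}\label{sheets}
\int_YK(g,g')\dd g'\ll\cN(\iota(g)).
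\end{equation}

Let $\Delta\subset\Gamma$ be the stabilizer of the row $\xi_0=(0,0,1)$ and the column $\zeta_0=(1,0,p)^{\mathsf T}$. It consists precisely of the matrices in \eqref{equiv} with $\sigma\in\Gamma_1(p)$ and $a=1$. Regard $\Omega=\cB\cB^{-1}$ as a compact subset of $SL(3,\R)$. Unfolding by $\Delta$, we get
$$\int_YK(g,g')\dd g'\ll\sum_{\gamma\in\Delta\backslash\Gamma}\mathrm{vol}\{g'\in H:\ \iota(g')^{-1}\gamma\iota(g)\in\Omega\}.$$
Each volume is $O(1)$. Indeed, if $g'$ and $g''$ lie in the same set, then
$$\mathrm{diag}(g'^{-1}g'',1)=\iota(g')^{-1}\iota(g'')\in\Omega\Omega^{-1}.$$

The coset $\Delta\gamma$ is determined by $\xi=\xi_0\gamma$ and $\zeta=\gamma^{-1}\zeta_0$, and these satisfy the first two conditions in \eqref{defN}. If the coset contributes, then for some $g'$ the matrix $\omega=\iota(g')^{-1}\gamma\iota(g)$, which has determinant one, lies in $\Omega$. The last row of $\omega$ is $\xi\iota(g)$, and the last column of $\omega^{-1}$ is $\iota(g)^{-1}\zeta/p$. Both are bounded, which gives the other two conditions. This proves \eqref{sheets}.
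\end{proof}

\section{Counting lattice points}\label{sec-count}

This section contains the arithmetic part of the proof. For $z$ in the upper half plane $\mathbb H$ put
$$\hgt(z)=\max_{\gamma\in SL(2,\Z)}\mathrm{Im}(\gamma z),\qquad\rho(z,T)=\#\{(m,n)\in\Z^2:\ |mz+n|^2\le C^2T\,\mathrm{Im}(z)\}.$$
Both are $SL(2,\Z)$-invariant. In the standard fundamental domain we have $y=\hgt(z)\ge\sqrt3/2$. Counting first $m$ and then $n$ there, we find that for all $z$
\begin{equation}\label{rho}
\rho(z,T)\ll\big(1+\sqrt{T/\hgt(z)}\big)\big(1+\sqrt{T\hgt(z)}\big)\ll(1+T)\hgt(z)^{1/2}.
\end{equation}

\begin{lemma}\label{count}
For every $g\in H$,
$$\sum_{a=1}^{p-1}\cN(\iota_a(g))\ll p^\varepsilon\left(p+\frac{N}{P_1^2}+\frac{p^3}{N}+\frac{p^3}{P_1^2}\right)\sqrt{\hgt(z)\hgt(pz)}.$$
\end{lemma}

\begin{proof}
To a triple $(a,\xi,\zeta)$ counted on the left we attach
$$c=(\xi_1,\xi_2),\qquad b=\begin{pmatrix}p\zeta_1-a\zeta_3\\p\zeta_2\end{pmatrix},\qquad t=a\xi_1+p\xi_3,\qquad t'=\zeta_3.$$
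The triple can be recovered from $(a,c,b,t,t')$. We have
$$\xi\iota_a(g)=\big(N^{-1/2}cg,\ t/p\big),\qquad\iota_a(g)^{-1}\zeta=\begin{pmatrix}N^{1/2}g^{-1}b/p\\t'\end{pmatrix}.$$
Thus \eqref{defN} implies that $|t|,|t'|\le Cp$, that
\begin{equation}\label{sizes}
\begin{aligned}
&c\in P_1\Z^2, &&|c_1z+c_2|^2\le C^2Ny,\\
&p\mid b_2, &&|b_2z-b_1|^2\le C^2p^4y/N,
\end{aligned}
\end{equation}
and that
$$tt'=p^2-c_1b_1-c_2b_2.$$
The right side of this equation is congruent to $p^2$ modulo $P_1$, so it is not zero. By the divisor bound, each pair $(c,b)$ allows $O(p^\varepsilon)$ pairs $(t,t')$. Moreover
$$ac_1\equiv t\bmod p,\qquad at'\equiv-b_1\bmod p.$$
These congruences determine $a$ unless $p$ divides both $c_1$ and $b_1$, in which case we allow all $p-1$ values.

The conditions \eqref{sizes} do not involve $a$. They are satisfied by $\rho(z,N/P_1^2)$ vectors $c$, of which $\rho(pz,N/(P_1^2p))$ have $p\mid c_1$. They are satisfied by $\rho(pz,p^3/N)$ vectors $b$, of which $\rho(z,p^2/N)$ have $p\mid b_1$. By \eqref{rho}, the number of triples is therefore
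$$\ll p^\varepsilon\left[\left(1+\frac{N}{P_1^2}\right)\left(1+\frac{p^3}{N}\right)+p\left(1+\frac{N}{P_1^2p}\right)\left(1+\frac{p^2}{N}\right)\right]\sqrt{\hgt(z)\hgt(pz)}.$$
Multiplying out gives the lemma.
\end{proof}

\section{Bounding the integral}

We next show that the heights in Lemma~\ref{count} cost only $p^\varepsilon$ on average.

\begin{lemma}\label{height}
We have
$$J:=\int_{\Gamma_0(p)\backslash\mathbb H}|f(z)|^2\sqrt{\hgt(z)\hgt(pz)}\,\frac{\mathrm{d}x\dd y}{y^2}\ll p^{1+\varepsilon}.$$
\end{lemma}

\begin{proof}
The Fricke involution $z\mapsto-1/(pz)$ preserves $|f|$ and interchanges $\hgt(z)$ and $\hgt(pz)$. By Cauchy's inequality we may thus replace the square root by $\hgt(z)$.

A fundamental domain for $\Gamma_0(p)$ consists of the standard one for $SL(2,\Z)$ and its images under $z\mapsto-1/(z+j)$, $0\le j<p$. The Fricke involution also gives $|f(-1/(z+j))|=|f((z+j)/p)|$. Writing $M(y)=\int_0^1|f(x+iy)|^2\dd x$, we obtain
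$$J\le\int_{1/2}^\infty\big(M(y)+pM(y/p)\big)\frac{\mathrm{d}y}{y}\le(p+1)\int_{1/(2p)}^\infty M(y)\frac{\mathrm{d}y}{y}.$$
For $y\ge1/(2p)$, Parseval's identity, \eqref{fourier} and \eqref{RS} give
$$M(y)\ll\sum_{n\ge1}\frac{|\lambda_f(n)|^2}{n}e^{-2ny}\ll p^\varepsilon e^{-y}.$$
Hence $J\ll p^{1+\varepsilon}$.
\end{proof}

\section{Conclusion}

Lemmas~\ref{cauchy}, \ref{count} and~\ref{height} together give
\begin{equation}\label{final}
|S(N)|^2\ll\cQ^\varepsilon\left(P_1^2+\frac{N}{P_2}+\frac{P_1^2P_2^2}{N}+P_2^2\right).
\end{equation}
Recall that $\cQ^{1/2}=P_1P_2^{3/2}$. If $P_1P_2\le N\le\cQ^{1/2+\varepsilon}$, the two middle terms in \eqref{final} are $O(\cQ^\varepsilon P_1P_2)$. If $N<P_1P_2$, then $|S(N)|^2\ll\cQ^\varepsilon P_1P_2$ by \eqref{trivial}. So $S(N)\ll\cQ^\varepsilon(P_1+P_2)$ for all $N\le\cQ^{1/2+\varepsilon}$. In the same range \eqref{trivial} gives $S(N)\ll\cQ^{1/4+\varepsilon}$. Lemma~\ref{AFE} now yields \eqref{strong}. Finally,
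$$\min\{P_1+P_2,\ \cQ^{1/4}\}\le\cQ^{1/8}\big(P_1^{1/2}+P_2^{1/2}\big)=\cQ^{1/4}\left(\frac{P_1^{1/4}}{P_2^{3/8}}+\frac{P_2^{1/8}}{P_1^{1/4}}\right),$$
which gives \eqref{kms} and completes the proof of Theorem~\ref{main}.

\end{document}
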